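\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\EW}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bw}{\mathbf w}
\newcommand{\w}{\mathrm w}
\newcommand{\sL}{\mathsf L}
\newcommand{\sV}{\mathsf V}
\newcommand{\sa}{\mathsf a}
\newcommand{\sx}{\mathsf x}
\newcommand{\sz}{\mathsf z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
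\title[Invariant measure, noisy observations and rough drift]
{Minimax estimation of the invariant measure of a noisily observed diffusion with rough drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pointwise estimation of an $\alpha$-H\"older invariant density from noisy high-frequency observations of a diffusion whose drift is only of class $C^{\beta-1}$, with $2\le\beta\le\alpha$. The rate of Maillet and Szymanski deteriorates as soon as $\beta<\alpha$. We improve its noise term by a power of the sample size and locate the true threshold at $\alpha=2\beta$. For $\alpha\le2\beta$ we find the minimax rate, also over anisotropic classes, and it does not depend on $\beta$. For $\alpha>2\beta$, in dimension at least two, oscillating incompressible flows make this rate unattainable in some regimes. They produce a new term in the risk, whose exponent we determine for $\alpha\le2\beta+1$ in a range of noise levels that includes constant noise.
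\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $X$ be the stationary solution in $\R^d$ of $\mathrm dX_t=b(X_t)\dd t+\mathrm dW_t$, and let $\mu^b$ be its invariant density. We wish to estimate $\mu^b$ at one point from
\begin{equation}\label{eq:model}
Y_i=X_{i\Delta}+\tau\xi_i,\qquad i=0,\dots,n.
\end{equation}
The $\xi_i$ are independent standard Gaussian vectors, independent of $X$. The noise level $\tau=\tau_n$ is known, $\Delta=\Delta_n\to0$ and $T=n\Delta\to\infty$.

Two regularities enter the problem. The density has H\"older exponents $\alpha_1\le\dots\le\alpha_d$ in the coordinate directions, and the drift is of class $C^{\beta-1}$ with $2\le\beta\le\alpha_1$. For $d\ge2$ they can be far apart, since adding $B/\mu^b$ to $b$ leaves $\mu^b$ unchanged whenever $\nabla\cdot B=0$. Without noise, the quadratic risk has a rate $v_n$, recalled in \eqref{eq:v}, in which $\beta$ plays no role. With noise, Maillet and Szymanski \cite{MS} obtain the risk
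\begin{equation}\label{eq:MS}
v_n+\min\Big\{\tau^{2\alpha_1},\ (\tau^2\Delta)^{\frac{\alpha_1\beta}{\alpha_1+\beta}}\Big\},
\end{equation}
with an additional logarithm in $v_n$ if $d=1$. They give no lower bound.

The data locate $X_t$ with accuracy
\[
\eps=\min\{\tau,(\tau^2\Delta)^{1/4}\}.
\]
By analogy with Gaussian deconvolution at noise level $\eps$, one may therefore hope for the rate
\begin{equation}\label{eq:rho}
\rho_n=v_n+(\eps^2/\log n)^{\alpha_1}
\end{equation}
whatever the value of $\beta$. We show that this is correct when $\alpha_1\le2\beta$, and that the condition is sharp.

\subsection{Motivation and related work}
For continuous observations, the noise-free rates go back to \cite{DR,St} and were given their optimal anisotropic form in \cite{AG1}. Discrete observations are treated in \cite{AG2}, and in \cite{AG3} with a lower bound in dimension one. The scale $\eps$ is familiar from inference on diffusions with measurement errors \cite{GJ}. Information bounds for noisy linear evolution equations are given in \cite{PR}. To our knowledge, \eqref{eq:MS} is the best bound in the literature for the model \eqref{eq:model}.

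Our estimators use preaveraging \cite{JLMPV} and Fourier deconvolution \cite{SC,Fan}. From \cite{MS} we take the Girsanov representation of the preaveraging bias and its reduction by Richardson extrapolation over subsampled data. Several averaging scales were combined for volatility estimation in \cite{Zh}. Our frequency splitting is that of paradifferential calculus \cite{Bo}. The lower bound \eqref{eq:rho} uses oscillating alternatives as in \cite{Fan} and logarithmic bumps as in \cite{AG1}. The lower bound beyond the threshold uses correctors and shear flows from homogenization theory \cite{BLP,MK}, and a symmetrized effective operator in the manner of \cite{SW}.

\subsection{Contributions}
We work in the polynomial regimes $\Delta\asymp n^{-\theta}$, $\tau\asymp n^{-\kappa}$.
\begin{itemize}
\item \textbf{A faster estimator.} Theorem~\ref{th:up} improves \eqref{eq:MS} by a power of $n$ whenever $\beta<\alpha_1$, $2\kappa<\theta$ and the noise term of \eqref{eq:MS} dominates by a power of $n$. For constant noise, a Lipschitz drift and a long enough horizon, $\Delta^{2\alpha_1/(\alpha_1+2)}$ becomes $(\sqrt\Delta/\log n)^{\alpha_1}$, which is optimal.
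\item \textbf{The minimax rate for $\alpha_1\le2\beta$.} It is $\rho_n$. The bounds match up to constants, except on the curve where the two terms of $\rho_n$ have the same exponent. There they match up to $n^{o(1)}$.
\item \textbf{Sharpness of the threshold.} For $d\ge2$ and isotropic smoothness $\alpha>2\beta$, the minimax risk exceeds $\rho_n$ by a power of $n$ on an open set of regimes (Theorem~\ref{th:shear} and Corollary~\ref{cor:sharp}).
\item \textbf{A third regime.} If moreover $\alpha\le2\beta+1$ and $6\kappa\le\theta$, Theorem~\ref{th:third} gives the minimax risk as
\begin{equation}\label{eq:third}
n^{o(1)}\Big\{v_n+(\tau^2\Delta)^{\alpha/2}+(\tau^4\Delta/n)^{2\alpha/(2\alpha+d+6+\frac{\alpha-2\beta}{\beta+1})}\Big\}.
\end{equation}
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec:frame} fixes the model. Section~\ref{sec:hidden} studies functionals of a short piece of the hidden path. Section~\ref{sec:est} builds the main estimator, and Section~\ref{sec:rates} states the minimax results. Section~\ref{sec:end} gives an example and the cases left open. The longer proofs are in the appendices.

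\section{Statistical and probabilistic framework}\label{sec:frame}

\subsection{Notation}
We write $a_n\ll b_n$ if $a_n=O(n^{-c}b_n)$ for some $c>0$. A quantity is \emph{negligible} if it is $O(n^{-N})$ for every $N$. Constants are uniform over the model class, and $n$ is large. The letter $\gamma$ denotes a small fixed exponent. Constants may depend on $\gamma$, except for $C$ in a factor $n^{C\gamma}$. We put $\sL=\frac12\sum_i\partial_i^2$ and use the convention $\phi(y)=\int\hat\phi(q)e^{\ii q\cdot y}\dd q$. Under $\mathbf P_y$, with expectation $\EW_y$, the process $X$ is a Brownian motion started at $y$. Under $\mathbb P^b_y$ it has drift $b$. The symbol $\E$ refers to the stationary diffusion.

\subsection{The diffusion model}
We estimate $\mu^b(0)$; another point would only change constants. A function is in $\mathcal H_d(\boldsymbol\alpha,\boldsymbol{\mathcal L})$ if its restriction to every line parallel to the $i$-th axis has $C^{\alpha_i}$ norm at most $\mathcal L_i$.

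\begin{definition}[Model class]
Let $2\le\beta\le\alpha_1\le\dots\le\alpha_d$. The class $\Sigma$ consists of the $C^1$ drifts such that
\[
|b(0)|\le b_0,\quad \|\nabla b\|_\infty\le b_1,\quad b(y)\cdot y\le-b_2|y|+b_3,\quad \|b\|_{C^{\beta-1}(B(0,1))}\le b_4,\quad \mu^b\in\mathcal H_d(\boldsymbol\alpha,\boldsymbol{\mathcal L}).
\]
\end{definition}
This is the class of \cite{MS}, with the local H\"older constant of $b$ made explicit. We do not need their conditions on the non-reversible part of $b$ or on the growth of its higher derivatives. The drifts in our lower bounds satisfy those conditions too.

Lower bounds require a class that is not too small. Fix a smooth $V_*$ that vanishes on $B(0,3\sqrt d)$ and equals $b_2|y|$ outside a compact set. Put $b_*=-\nabla V_*$, with invariant density $\mu_*\propto e^{-2V_*}$. We assume that $b_1,b_3,\boldsymbol{\mathcal L}$ are so large that $b_*$ still belongs to the class when they are halved.

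We use two known facts, both uniform over $\Sigma$. By \cite[Theorem 1.2]{MPZ}, the transition density satisfies
\begin{equation}\label{eq:heat}
C^{-1}s^{-d/2}e^{-C|z-y_s|^2/s}\le p_s(y,z)\le Cs^{-d/2}e^{-|z-y_s|^2/(Cs)},\qquad0<s\le1,
\end{equation}
where $\dot y_s=b(y_s)$ and $y_0=y$. By Harris' theorem, as detailed in \cite[Appendix A]{MS}, the semigroup satisfies
\begin{equation}\label{eq:erg}
\int e^{c|y|}\mu^b(y)\dd y\le C,\qquad\|P_s(y,\cdot)-\mu^b\|_{\rm TV}\le Ce^{C|y|-cs}.
\end{equation}
Together they imply $\mu^b\ge c$ on $B(0,1)$.

\subsection{The statistical model}
Throughout, $\Delta\asymp n^{-\theta}$ and $\tau\asymp n^{-\kappa}$ with $0<\theta<1$ and $\kappa\ge0$. Thus either $\tau^2\lesssim\Delta$ and $\eps\asymp\tau$, or $\tau^2\gg\Delta$ and $\eps^2=\tau\sqrt\Delta\gg\Delta$. The minimax risk is
\[
\cR_n=\inf_{\hat\mu}\sup_{b\in\Sigma}\E|\hat\mu-\mu^b(0)|^2 .
\]
Put $A_k=\sum_{i\ge k}1/\alpha_i$, an empty sum being zero. The noise-free rate is
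\begin{equation}\label{eq:v}
v_n=(\mathfrak l_n/T)^{2/(2+A_3)}+n^{-2/(2+A_1)},
\end{equation}
where $\mathfrak l_n=\log n$ if $d=2$, or if $d\ge3$ and $\alpha_2<\alpha_3$, and $\mathfrak l_n=1$ otherwise.

\section{Probabilistic structure of the hidden process}\label{sec:hidden}

\subsection{Local functionals}
Fix a target accuracy $n^{-1}\le r\ll1$. Put $\eta_i=r^{1/\alpha_i}$ and $\eta=\eta_1$. Let $\mathsf k$ be smooth, even, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Define a kernel $f$ and envelopes $\mathsf g_N$ by
\[
\hat f(\omega)=(2\pi)^{-d}\prod_i\mathsf k(\eta_i\omega_i),\qquad\mathsf g_N(y)=\prod_i\eta_i^{-1}(1+|y_i|/\eta_i)^{-N}.
\]
The usual kernel estimate gives $|\E f(X_0)-\mu^b(0)|\le Cr$.

\begin{definition}
A \emph{local functional} of window $0\le t\ll1$ and size $\sa\le n^C$ is a variable
\[
\Xi=\int\hat f(\omega)e^{\ii\omega\cdot X_0}\,\Xi_\omega\dd\omega,
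\]
where $\Xi_\omega$ depends only on the increments of $X$ and the noise variables in $[0,Ct]$, with the following bounds. For each $N$, $\|\Xi\|_2\le C_N\sa\,\mathsf g_N(y)$ under $\mathbf P_y$ for all $y$, and under $\mathbb P_y^b$ for $|y|\le\frac14$. Under the stationary law, $\|\Xi1_{|X_0|>1/4}\|_2$ is negligible.
\end{definition}

Set
\[
\sV(r)=\frac1{n\prod_i\eta_i}+\frac1T\int_0^1\prod_i(\eta_i\vee\sqrt s)^{-1}\dd s\asymp\frac1{nr^{A_1}}+\frac{\mathfrak l_n}{Tr^{A_3}}.
\]
The equivalence follows by splitting the integral at the points $\eta_i^2$. In particular $\sV(\sqrt{v_n})\asymp v_n$.

\begin{lemma}\label{lem:var}
The average of $\lfloor n/2\rfloor$ consecutive time shifts by $\Delta$ of a local functional has variance at most $C\sa^2(1+t/\eta^2)\sV(r)$, plus a negligible term.
\end{lemma}

\subsection{Expansion of the mean}
For a local functional, a bounded function $\phi_0$ and bounded vector fields $\phi_1,\dots,\phi_m$, put
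\begin{gather*}
I_m(\phi_1,\dots,\phi_m)=\int_{0<s_1<\dots<s_m<Ct}\prod_l\phi_l(X_{s_l})\cdot\mathrm dX_{s_l},\\
\Lambda_m(\phi_0,\dots,\phi_m)=\int\phi_0(y)\,\EW_y[\Xi\,I_m(\phi_1,\dots,\phi_m)]\dd y .
\end{gather*}
The It\^o isometry and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:multi}
|\Lambda_m|\le C\sa(Ct)^{m/2}\prod_{l=0}^m\|\phi_l\|_\infty .
\end{equation}
Let $\mu^\circ,b^\circ$ be $\mu^b,b$ multiplied by a smooth cutoff that equals $1$ on $B(0,\frac12)$ and is supported in $B(0,1)$. Let $\mathsf S_Q$ be the Fourier multiplier $\prod_i\mathsf k(q_i/Q)$. Fix an integer $m_0\ge2$ and $Q\ge1/\eta$. For $\phi\in\{\mu,b\}$ write
\[
\phi^{\rm lo}=\mathsf S_Q\phi^\circ,\qquad\phi^{\le}=\mathsf S_{4(m_0+1)Q}\phi^\circ,\qquad\phi^{\rm mid}=\phi^\le-\phi^{\rm lo},\qquad\phi^{\rm hi}=\phi^\circ-\phi^\le .
\]

\begin{proposition}\label{prop:mean}
Let $\Lambda^\le=\sum_{m\le m_0}\Lambda_m(\mu^\le,b^\le,\dots,b^\le)$. Let $\Lambda^\sharp$ be the sum of $\Lambda_2(\mu^{\rm lo},b',b'')$ over the pairs $b',b''\in\{b^{\rm mid},b^{\rm hi}\}$ other than $(b^{\rm mid},b^{\rm mid})$. Then $|\Lambda^\sharp|\le C\sa\,tQ^{2-2\beta}$ and, up to a negligible term,
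\[
|\E\,\Xi-\Lambda^\le-\Lambda^\sharp|\le C\sa\big(t^{3/2}Q^{2-2\beta}+t^{1/2}Q^{1-\alpha_1-\beta}+t^{m_0/2}\big).
\]
\end{proposition}
A high frequency of the drift is thus visible only when a second high frequency cancels it. This is the origin of the exponent $2\beta$.

The forms $\Lambda_m$ are explicit on exponentials. Let $\chi$ be a complex step function, and let $\phi_l(y)=e^{\ii q_l\cdot y}v_l$. Gaussian integration by parts gives
\begin{equation}\label{eq:fourier}
\EW_0\big[e^{\ii\omega\cdot\int\chi\,\mathrm dX}I_m\big]=\int_{s_1<\dots<s_m}\prod_l\big(\ii v_l\cdot\mathsf p(s_l)\big)\,e^{-\frac12\int\mathsf p\cdot\mathsf p}\dd s,\qquad\mathsf p(s)=\chi(s)\omega+\sum_{l:s_l>s}q_l .
\end{equation}

\section{Estimation of the invariant measure}\label{sec:est}

\subsection{Construction of the estimator}
\textbf{Deconvolution.} For complex weights $\bw=(\w_i)_{i\ge0}$ with finite support and sum $1$, put
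\[
\mathcal E_\omega(\bw)=\exp\Big(\ii\omega\cdot\sum_i\w_iY_i+\tfrac12\tau^2|\omega|^2\sum_i\w_i^2\Big),\qquad f_{\bw}(Y_0,Y_1,\dots)=\int\hat f(\omega)\mathcal E_\omega(\bw)\dd\omega .
\]
Given $X$, the mean of $f_\bw$ is $f(\sum_i\w_iX_{i\Delta})$, where $f$ is extended as an entire function. The \emph{plain estimator} is the average of the time shifts of $f_\bw$ for $\w_0=1$, the other weights being zero.

\textbf{Multiscale preaveraging.} Fix an integer $L$ and put $t=2^L\Delta$ and $J=2^{\lfloor L/2\rfloor}$. Given an integer $j\ge1$, cut the indices $0,1,\dots$ into consecutive blocks numbered $l=0,\dots,L$. Block $l$ has length $2^l$ if $2^l<J$, and $j2^l/J$ otherwise. Let $\mathbf e_l$ be the uniform weights on block $l$, and set
\[
\bw^j(z)=\mathbf e_L+\sum_{l=1}^Lz^l(\mathbf e_{L-l}-\mathbf e_{L-l+1}).
\]
At $z=0$ this is ordinary preaveraging. At $z=1$ it selects one observation and has no preaveraging bias. We pass from one to the other by truncation: $\mathcal T_S\phi$ denotes the sum of the Taylor coefficients at $0$ of $z\mapsto\phi(z)$ up to order $S$.

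\textbf{Extrapolation.} Put $K=\lceil\gamma\log n\rceil$. There are real numbers $c_j$, indexed by integers $j\in[J,2J]$, such that
\begin{equation}\label{eq:c}
\sum_jc_jj^m=1_{m=0}\quad(-2K\le m\le K),\qquad\sum_j|c_j|\le C^K,
\end{equation}
with $C$ absolute. This only requires $J\ge3K$. Indeed, let $\Phi$ be a Laurent polynomial with these exponents. Interpolate $j^{2K}\Phi(j)$ at $3K+1$ nodes spaced by $\lfloor J/3K\rfloor$, and obtain the constant term of $\Phi$ by averaging over the circle $|j|=J$. On that circle each Lagrange polynomial is at most $(36K)^{3K}/(3K)!\le C^K$.

Let $d_k=(-1)^{k+1}\binom Mk$ for $1\le k\le M$, so that $\sum_kd_kk^\nu=1_{\nu=0}$ for $0\le\nu<M$. With $n'=\lfloor n/2\rfloor$, our estimator is
\begin{equation}\label{eq:est}
\hat\mu=\frac1{n'}\sum_{i<n'}\sum_{j,k}c_jd_k\,\mathcal T_S\big[f_{\bw^j(z)}(Y_i,Y_{i+k},Y_{i+2k},\dots)\big].
\end{equation}

\subsection{Properties of the estimator}
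\begin{proposition}\label{prop:est}
For each small $\gamma>0$ there are $M$ and $c>0$ with the following property. Suppose that $n^{-1}\le r\le n^{-\gamma}$, $2^L\ge n^\gamma$, $1\le2^S\le n$ and $\lambda^2:=(t+\tau^2\Delta/t)/\eta^2\le c\log n$. Then
\[
|\E\hat\mu-\mu^b(0)|\le C\big(r+n^{C\gamma}2^{-S/2}t^{\beta+1}\eta^{-2}\big),\qquad\Var\hat\mu\le C\sV(r)\big(1+n^{C\gamma}2^S\lambda^2\big).
\]
If $\tau^2\lesssim\eta^2\log n$, the plain estimator has risk at most $C(r^2+\sV(r)e^{C\tau^2/\eta^2})$.
\end{proposition}

\section{Upper and lower bounds}\label{sec:rates}

\subsection{The rate $\rho_n$}
Put $u_n=0$ if $\tau^2\lesssim\Delta$, and otherwise
\[
u_n=(\eps^{8\beta+8}/T)^{2/(4+A_3+(4\beta+8)/\alpha_1)}.
\]

\begin{theorem}[Upper bound]\label{th:up}
We have $\cR_n\le n^{o(1)}(\rho_n+u_n)$. Moreover, $\cR_n\le C\rho_n$ if $\eps^{2\alpha_1}\gg v_n+u_n$ or if $v_n\gg\eps^{2\alpha_1}+u_n$.
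\end{theorem}

\begin{theorem}[Lower bound]\label{th:low}
We have $\cR_n\ge c\rho_n$.
\end{theorem}

When $\tau^2\gg\Delta$, the term $u_n$ is a geometric mean, with positive weights, of
\begin{equation}\label{eq:gm}
T^{-2/(2+A_3)}\le v_n\qquad\text{and}\qquad\bar u_n=(\tau^2\Delta)^{\frac{\alpha_1(2\beta+2)}{\alpha_1+2\beta+4}}.
\end{equation}
The exponent of $\bar u_n$ always exceeds $\alpha_1\beta/(\alpha_1+\beta)$, and so does $\alpha_1/2$ when $\beta<\alpha_1$. This is the announced improvement of \eqref{eq:MS}.

\begin{corollary}\label{cor:main}
\textup{(i)} Suppose that $\alpha_1\le2\beta$, or $d=1$, or $\tau^2\lesssim\Delta$. Then $\cR_n=n^{o(1)}\rho_n$. Unless $v_n=n^{o(1)}\eps^{2\alpha_1}$, we have
\[
\cR_n\asymp v_n+(\eps^2/\log n)^{\alpha_1}.
\]
\textup{(ii)} For all $\boldsymbol\alpha$ and $\beta$, if $\tau^2\gg\Delta$ and $T\eps^{\alpha_1(2+A_3)+2(\alpha_1-2\beta)_+}\gg1$, then $\cR_n\asymp(\tau\sqrt\Delta/\log n)^{\alpha_1}$.
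\end{corollary}
\begin{proof}
If $\alpha_1\le2\beta$ then $\bar u_n\le\eps^{2\alpha_1}$, and we use \eqref{eq:gm}. If $d=1$ then $b=(\mu^b)'/(2\mu^b)$, so we may take $\beta=\alpha_1$ in the upper bound. The condition in (ii) gives $\eps^{2\alpha_1}\gg v_n+u_n$.
\end{proof}

\subsection{Beyond the threshold}
In this subsection $d\ge2$ and $\alpha_1=\dots=\alpha_d=\alpha>2\beta$. Put
\[
\zeta=\min\Big\{\frac{\alpha-2\beta}{2\beta+2},\frac\alpha{14}\Big\},
\]
and let $w_n=\bar\eta^{2\alpha}$, where $\bar\eta>0$ solves
\begin{equation}\label{eq:w}
T\bar\eta^{2\alpha+d+4}\,(\bar\eta^{2+2\zeta}\vee\Delta)=\eps^8 .
\end{equation}

\begin{theorem}[Obstruction from rough drifts]\label{th:shear}
We have $\cR_n\ge n^{-o(1)}w_n$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
For $(\theta,\kappa)$ in a neighbourhood of $(\frac4{2\alpha+d+2},0)$ we have $\cR_n\gg\rho_n$. Hence, over isotropic classes with $d\ge2$, the relation $\cR_n=n^{o(1)}\rho_n$ holds in all regimes if and only if $\alpha\le2\beta$.
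\end{corollary}
\begin{proof}
At that point $T\eps^{2\alpha+d-2}\asymp1$, $\Delta\asymp\eps^4$ and $\rho_n=n^{o(1)}\eps^{2\alpha}$. The left side of \eqref{eq:w}, evaluated at $\eps$, is $\ll\eps^8$. So $\bar\eta\gg\eps$. All exponents are continuous in $(\theta,\kappa)$.
\end{proof}

\begin{theorem}[The third regime]\label{th:third}
If $\alpha\le2\beta+1$ and $6\kappa\le\theta$, then $\cR_n=n^{o(1)}(\rho_n+w_n)$.
\end{theorem}
Here $\Delta\lesssim\eps^3$ and $\zeta=\frac{\alpha-2\beta}{2\beta+2}\le\frac16$. So $\Delta$ can be dropped from \eqref{eq:w} when $\bar\eta\ge\eps$, which gives \eqref{eq:third}. The upper bound needs a second estimator. It measures $\Lambda^\sharp$ through covariances at short lags and subtracts it.

\section{Concluding remarks}\label{sec:end}
Take $d=2$, constant noise, a Lipschitz drift ($\beta=2$) and $\alpha=5$. The bound \eqref{eq:MS} has exponent $\min\{\frac{10}7\theta,1-\theta\}$. Theorem~\ref{th:third} gives, for every $\theta\in(0,1)$,
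\[
\lim_{n\to\infty}\frac{-\log\cR_n}{\log n}=\min\Big\{\frac52\theta,\ \frac6{11}(1+\theta),\ 1-\theta\Big\}.
\]
The middle term is the smallest for $12/43<\theta<5/17$.

Two questions remain open. When $\alpha_1>2\beta$, $u_n\gg\rho_n$ and Theorem~\ref{th:third} does not apply, we have not determined the minimax exponent. We also do not identify the factors $n^{o(1)}$ in Theorem~\ref{th:third} and on the critical curve of Corollary~\ref{cor:main}. Finally, our estimators use the values of $\boldsymbol\alpha$ and $\beta$; we do not address adaptation.

\begin{thebibliography}{99}
\bibitem{AG1} C. Amorino, A. Gloter. Minimax rate of estimation for invariant densities associated to continuous stochastic differential equations over anisotropic H\"older classes. arXiv:2110.02774.
\bibitem{AG2} C. Amorino, A. Gloter. Estimation of the invariant density for discretely observed diffusion processes: impact of the sampling and of the asynchronicity. \emph{Statistics} 57 (2023).
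\bibitem{AG3} C. Amorino, A. Gloter. Malliavin calculus for the optimal estimation of the invariant density of discretely observed diffusions in intermediate regime. arXiv:2208.03253.
\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou. \emph{Asymptotic Analysis for Periodic Structures}. North-Holland, 1978.
\bibitem{Bo} J.-M. Bony. Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981).
\bibitem{DR} A. Dalalyan, M. Rei\ss. Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. \emph{Probab. Theory Related Fields} 137 (2007).
\bibitem{Fan} J. Fan. On the optimal rates of convergence for nonparametric deconvolution problems. \emph{Ann. Statist.} 19 (1991).
\bibitem{GJ} A. Gloter, J. Jacod. Diffusions with measurement errors. II. Optimal estimators. \emph{ESAIM Probab. Stat.} 5 (2001).
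\bibitem{JLMPV} J. Jacod, Y. Li, P. Mykland, M. Podolskij, M. Vetter. Microstructure noise in the continuous case: the pre-averaging approach. \emph{Stochastic Process. Appl.} 119 (2009).
\bibitem{MS} R. Maillet, G. Szymanski. Estimation of the invariant measure of a multidimensional diffusion from noisy observations. arXiv:2404.12181.
\bibitem{MK} A. Majda, P. Kramer. Simplified models for turbulent diffusion. \emph{Phys. Rep.} 314 (1999).
\bibitem{MPZ} S. Menozzi, A. Pesce, X. Zhang. Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift. \emph{J. Differential Equations} 272 (2021).
\bibitem{PR} G. Pasemann, M. Rei\ss. Information bounds for inference in stochastic evolution equations observed under noise. arXiv:2505.14051.
\bibitem{SW} J. Schrieffer, P. Wolff. Relation between the Anderson and Kondo Hamiltonians. \emph{Phys. Rev.} 149 (1966).
\bibitem{SC} L. Stefanski, R. Carroll. Deconvoluting kernel density estimators. \emph{Statistics} 21 (1990).
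\bibitem{St} C. Strauch. Adaptive invariant density estimation for ergodic diffusions over anisotropic classes. \emph{Ann. Statist.} 46 (2018).
\bibitem{Ts} A. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{Zh} L. Zhang. Efficient estimation of stochastic volatility using noisy observations: a multi-scale approach. \emph{Bernoulli} 12 (2006).
\end{thebibliography}

\appendix

\section{Proof of the results of Section~\ref{sec:hidden}}

\subsection{Proof of Lemma~\ref{lem:var}}
We may multiply $\Xi$ by $1_{|X_0|\le1/4}$ and assume $\sa=1$. Let $t'=Ct$ be the end of the window. Each covariance at a lag below $t'+\Delta$ is at most $C\int\mathsf g_N^2\le C/\prod_i\eta_i$. These lags contribute at most $C(1+t/\Delta)/(n\prod_i\eta_i)\le C(1+t/\eta^2)\sV(r)$.

Put $\phi(y)=\E[\Xi\mid X_0=y]$, so that $|\phi|\le C\mathsf g_N$. The covariance at lag $t'+s$ equals $\E[\bar\Xi\,(P_s\phi(X_{t'})-\E\Xi)]$. We have $\E[|\Xi|(1+|X_{t'}|)^2]\le C$. For $s\le1$, \eqref{eq:heat} gives $\|P_s\phi\|_\infty\le C\prod_i(\eta_i\vee\sqrt s)^{-1}$. For $s>1$, apply \eqref{eq:erg} to the bounded function $P_1\phi$:
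\[
|P_s\phi(y)-\E\Xi|\le C\min(1,e^{C|y|-cs})\le C(1+|y|)^2s^{-2}.
\]
Summing over the lags with $s\ge\Delta$ proves the lemma.\qed

\subsection{Proof of Proposition~\ref{prop:mean}}
Starting points outside $B(0,\frac14)$ contribute negligibly. From that ball, the probability of leaving $B(0,\frac12)$ before time $Ct$ is negligible. So we may replace $(\mu^b,b)$ by $(\mu^\circ,b^\circ)$. Girsanov's theorem then turns the mean into $\sum_m\Lambda_m(\mu^\circ,b^\circ,\dots,b^\circ)$. By \eqref{eq:multi}, the terms with $m>m_0$ sum to $O(\sa t^{m_0/2})$.

Split every argument into its parts lo, mid and hi. The terms without a hi part sum to $\Lambda^\le$. Since $\Xi_\omega$ is invariant under translations of the path, a term vanishes if the sum of the spectra of its arguments misses the support of $\hat f$. This happens if one argument is hi and all the others are lo: the sum then lies in $\{|q|_\infty\ge2(m_0+1)Q-m_0Q\}$.

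Every remaining term has at least two arguments that are not lo. Such an argument has supremum norm $O(Q^{1-\beta})$ if it is a drift, and $O(Q^{-\alpha_1})$ if it is the density. Apply \eqref{eq:multi}. If the density is not lo, the term is $O(\sa t^{1/2}Q^{1-\alpha_1-\beta})$. Otherwise it is $O(\sa t^{m/2}Q^{2-2\beta})$, and the terms with $m=2$ form $\Lambda^\sharp$.\qed

\section{Proof of Proposition~\ref{prop:est} and Theorem~\ref{th:up}}

\subsection{Sizes and variance}
For $\sigma\in\mathbb C$ let $f^\sigma$ have Fourier transform $\hat f(\omega)e^{\sigma|\omega|^2/2}$. For $v\in\mathbb C^d$ put $U=|v|/\eta+|\sigma|/\eta^2$. Integration by parts in the variables $\eta_i\omega_i$ gives
\begin{equation}\label{eq:PW}
\begin{aligned}
|f^\sigma(y+v)-f(y)|&\le C_N\mathsf g_N(y)\,Ue^{CU},\\
|f(y+v)-f(y)-v\cdot\nabla f(y)|&\le C_N\mathsf g_N(y)\,(|v|/\eta)^2e^{C|v|/\eta}.
\end{aligned}
\end{equation}
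For $j\in[J,2J]$, block $L-l$ has length $\asymp2^{L-l}$, lies in $[0,4\cdot2^{L-l}]$, and carries total weight $O(|z|^l)$ in $\bw^j(z)$. Hence
\[
\sum_i|\w_i|(i\Delta)^{p}\le Ct^{p}\quad\big(|z|\le2^{1/2-\gamma},\ p\in\{\tfrac12,1\}\big),\qquad\sum_i|\w_i|^2\le\frac{C\Delta}t\quad\big(|z|\le2^{-1/2-\gamma}\big).
\]
Under $\mathbf P_y$, and under $\mathbb P^b_y$ with $|y|\le\frac14$, the increment $X_s-X_0$ has sub-Gaussian norm $O(\sqrt s)$ by Gronwall's lemma. Under the stationary law, it is a Brownian increment plus a variable of sub-exponential norm $O(s)$, by \eqref{eq:erg}. Since $t=o(\eta)$, the exponential moments needed in \eqref{eq:PW} are in all three cases at most $Ce^{C\lambda^2}$. This is $O(n^\gamma)$ if $c$ is small. We obtain two local functionals of window $t$.
\begin{itemize}
\item For $|z|=2^{-1/2-\gamma}$, the functional $f_{\bw^j(z)}(Y_0,Y_k,\dots)-f(X_0)$ has size $n^{C\gamma}\lambda$.
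\item For $|z|\le2^{1/2-\gamma}$ and $\delta=k\Delta$, the functional
\[
\Xi^{j,\delta}(z)=f\Big(\sum_i\w_iX_{i\delta}\Big)-\sum_i\w_if(X_{i\delta})
\]
has size $n^{C\gamma}t/\eta^2$, because the terms of order $0$ and $1$ at $X_0$ cancel.
\end{itemize}
By Cauchy's formula, $\mathcal T_S$ multiplies the first size by at most $C2^{(1/2+\gamma)S}$. Apply Lemma~\ref{lem:var} to the result and to $f(X_0)$, and use \eqref{eq:c}. This gives the variance bound. The plain estimator averages a functional of window $0$ and size $e^{C\tau^2/\eta^2}$, with mean $\E f(X_0)$. This gives its risk.

\subsection{Bias}\label{sec:bias}
By stationarity,
\[
\E\hat\mu-\E f(X_0)=\E\,\Xi,\qquad\Xi=\sum_{j,k}c_jd_k\mathcal T_S\Xi^{j,k\Delta}.
\]
Since $\Xi^{j,\delta}(1)=0$, the variable $\mathcal T_S\Xi^{j,\delta}$ is minus the sum of the Taylor coefficients of order greater than $S$. Cauchy's formula on $|z|=2^{1/2-\gamma}$ shows that $\Xi$ has size $\sa=n^{C\gamma}2^{-S/2}t/\eta^2$. Apply Proposition~\ref{prop:mean} with $Q=t^{-1/2}\vee\eta^{-1}$ and $m_0\ge2\beta$. It gives $\E\,\Xi=\Lambda^\le+O(\sa t^\beta+n^{-1})$. It remains to show that $\Lambda^\le=O(n^{-1})$.

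We now compute $\mathcal T_S$ on the circle $|z|=\frac12$, at a cost $2^{S+1}\le2n$. On this circle $\sum_i|\w_i|\le C$. Fix $z$ on it. For any integer $j\ge1$, let $\Phi(j,\delta)$ be the term $\Lambda^\le$ associated with $\Xi^{j,\delta}(z)$, and let $p(j)$ be the total length of the blocks. We have
\[
\sum_i\w_iX_{i\delta}=X_0+\int\chi(s/\delta)\dd X_s,\qquad\chi(s)=\sum_{i>s}\w_i .
\]
Use \eqref{eq:fourier} and rescale time by $\delta$. All frequencies are $O(Q)$, and $Q\le n$. Therefore $\Phi(j,\delta)=\sum_{\nu\ge1}\Phi_\nu(j)\delta^\nu$ is entire in $\delta$ and bounded by $n^{C_1}\exp(C_1Q^2p(j)|\delta|)$, where $C_1$ does not depend on $M$ or $c$. Cauchy's inequality gives
\begin{equation}\label{eq:coef}
|\Phi_\nu(j)|\delta^\nu\le n^{C_1}\big(eC_1Q^2p(j)\delta/\nu\big)^\nu .
\end{equation}

We claim that $\Phi_\nu$ is a Laurent polynomial in $j$ with exponents in $[-2\nu,\nu]$. For the first term of $\Xi^{j,\delta}$, it is a combination of the integrals
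\[
\int_{0<s_1<\dots<s_\nu<p(j)}\prod_l\chi(s_l)^{a_l}\dd s,\qquad0\le a_l\le2,
\]
with coefficients independent of $j$. Split these integrals according to the blocks containing the $s_l$. On a block of length $p$, shifted to $[0,p]$, the function $\chi$ is affine in $\lceil s\rceil/p$, with coefficients independent of $j$. The ordered integral of $\prod_{l\le m}\lceil s_l\rceil^{a_l}$ over $[0,p]$ is a polynomial in $p$ of degree at most $m+\sum a_l$; this follows by induction on $m$, taking differences in $p$. After division by $p^{\sum a_l}$, the exponents lie in $[-2m,m]$. Each block length is constant or proportional to $j$, so the claim holds for the first term. The second term of $\Xi^{j,\delta}$ gives a multiple of $\sum_i\w_ii^\nu$, which is a polynomial in $j$ of degree at most $\nu$. The claim is proved.

Consider $\sum_{j,k}c_jd_k\Phi_\nu(j)(k\Delta)^\nu$ in three ranges.
\begin{itemize}
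\item For $\nu<M$ it vanishes by the choice of $d_k$.
\item For $M\le\nu\le K$, the sum over $j$ extracts the constant term of $\Phi_\nu$. We may compute this term by \eqref{eq:c} with nodes in $[3K,6K]$ instead. At those nodes $p(j)\le CK2^{L/2}$. Since $Q^2t\le1+\lambda^2$, the ratio in \eqref{eq:coef} is at most $n^{-\gamma/4}$. For $M$ large, this range contributes $O(n^{-2})$.
\item For $\nu>K$, we use $p(j)\Delta\le4t$. The ratio in \eqref{eq:coef} is at most $4eC_1M(1+c\log n)/(\gamma\log n)$. It is an arbitrarily small constant if $c$ is small, and it is raised to a power exceeding $\gamma\log n$. So this range also contributes $O(n^{-2})$.
\end{itemize}
This proves Proposition~\ref{prop:est}.\qed

\subsection{Choice of the parameters}
If $\tau^2\lesssim\Delta$, use the plain estimator. Take $\eta=C'\tau/\sqrt{\log n}$ with $C'$ large if $\tau^{2\alpha_1}\gg v_n$, and $r^2=v_n+\tau^{2\alpha_1}$ otherwise.

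Now let $\tau^2\gg\Delta$. In all cases below, $r^2\ge v_n$ and $\eta^2\ge\Delta$. If $\eta\ge\tau$, the plain estimator has risk $O(r^2)$, so assume $\eta<\tau$. We have $\sV(r)\asymp\mathfrak l_n/(Tr^{A_3})$, and the condition $r^2\gg u_n$ reads
\begin{equation}\label{eq:cond}
\sV(r)^{1/2}(\eps^4/\eta^2)^{\beta+1}\eta^{-2}\ll r^2 .
\end{equation}

For the first assertion take $r^2=n^{\gamma'}(\rho_n+u_n)$, with $\gamma'>0$ arbitrarily small. If $\eps^{2\alpha_1}\gg v_n+u_n$, take instead $\eta=C'\eps/\sqrt{\log n}$. In both cases $r^2\gg\sV(r)$ and \eqref{eq:cond} holds. Choose
\[
t\asymp\min(\eps^2,n^{2\gamma}\eps^4/\eta^2),\qquad2^S\asymp n^{-(C+1)\gamma}r^2/\sV(r),
\]
where $C$ is the exponent constant of Proposition~\ref{prop:est}. Then $\lambda^2\lesssim\eps^2/\eta^2+n^{-2\gamma}$. For $\gamma$ small and then $C'$ large, the proposition applies and gives risk $O(r^2)$.

If $v_n\gg\eps^{2\alpha_1}+u_n$, take $r^2=v_n\asymp\sV(r)$, $S=0$ and $t\asymp n^{\gamma'}\eps^4/\eta^2$. For $\gamma'$ small we have $\lambda\ll1$ and, by \eqref{eq:cond}, $t^{\beta+1}\eta^{-2}\ll r$. Taking $\gamma$ smaller still gives risk $O(v_n)$.\qed

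\section{Proof of Theorem~\ref{th:low}}

We use the two-point method \cite[Chapter 2]{Ts}. If two drifts in $\Sigma$ give laws of the data at total variation distance at most $\frac12$, then $\cR_n$ is at least a constant times the squared difference of their densities at $0$.

Let $0\le\varphi\le1$ be a product of smooth one-dimensional bumps, equal to $1$ on $[-\frac12,\frac12]^d$ and supported in $[-1,1]^d$. The drift $b_*+\nabla g$ has invariant density proportional to $\mu_*e^{2g}$. In each construction, a small constant $c$ keeps the drifts in $\Sigma$.

\subsection{The noise-free terms}
Let $r^2$ be the first term of $v_n$. If $d=1$, take $g=cr\varphi$. If $d\ge2$, put $m=1+\lfloor\log_2(\eta_3/\eta_2)\rfloor\asymp\mathfrak l_n$, with $\eta_3=1$ when $d=2$, and take
\[
g(y)=\frac{cr}m\sum_{0\le j<m}\varphi\Big(\frac{y_1}{2^j\eta_2},\frac{y_2}{2^j\eta_2},\frac{y_3}{\eta_3},\dots,\frac{y_d}{\eta_d}\Big).
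\]
The derivatives of the summands in $y_1,y_2$ have disjoint supports. The $L^2$ norms of the other derivatives form geometric series. Hence $T\|\nabla g\|_2^2\le Cc^2Tr^{2+A_3}/\mathfrak l_n=Cc^2$. The invariant laws of $b_*$ and $b_*+\nabla g$ are at distance $o(1)$, and their densities at $0$ differ by order $r$. By Girsanov's theorem, even the whole paths are at distance at most $\frac12$.

Now let $r^2$ be the second term of $v_n$, and let $g(y)=cr\varphi(y_1/\eta_1,\dots,y_d/\eta_d)$. Reveal all the $X_{i\Delta}$. Up to negligible errors in total variation, we may drop $b_*$ in steps starting in $B(0,2\sqrt d)$ and drop $\nabla g$ in the other steps. Let $Z$ be the Girsanov density of $\nabla g$ on $[0,\Delta]$. The transitions then contribute at most
\[
Cn\int\EW_y\big|\EW_y[Z-1\mid X_\Delta]\big|^2\dd y+o(1)
\]
to the Kullback--Leibler divergence.

In $L^2(\mathrm dy\otimes\mathbf P_y)$, the iterated integrals of order at least two in $Z$ have total norm at most $C\Delta\|\nabla g\|_\infty\|\nabla g\|_2\le C\|g\|_2$, because $r\le\eta^2$. The first one is $g(X_\Delta)-g(X_0)-\int_0^\Delta\sL g(X_s)\dd s$. Put $\sigma=s(\Delta-s)/\Delta$. By Plancherel's identity, the conditional mean of $\sL g(X_s)$ has norm
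\[
\|\sL e^{\sigma\sL}g\|_2\le C\|g\|_2\min(\eta^{-2},\eta^{1/2}\sigma^{-5/4}).
\]
Its integral in $s$ is $O(\|g\|_2)$. As $n\|g\|_2^2\le Cc^2$, we conclude that $\cR_n\gtrsim v_n$.

\subsection{Reduction to short blocks}
Let $\eps\vee\sqrt\Delta\le\eta\ll1$. Put $t_0=\lceil\eps^2/\Delta\rceil\Delta$ and $R=n^\gamma\eta$. Choose $\ell\in\Delta\mathbb N$ with $\ell\asymp n^{4\gamma}\eta^2$, where $\gamma$ is so small that $n^\gamma\sqrt\ell\ll1$. Consider drifts $b_*+\mathsf b^\pm\in\Sigma$, with $\mathsf b^\pm$ supported in $[-\eta,\eta]^d$, whose invariant laws are at distance $o(1)$. For $k\ge1$, let $Z^\pm$ be the Girsanov densities of $\mathsf b^\pm$ on $[0,k\ell]$ under $\mathbf P_y$. Let $\cG$ be generated by $X_{k\ell}$ and the observations in $(0,k\ell]$.

\begin{lemma}\label{lem:block}
Suppose that for each fixed $k$, uniformly in $|y|\ge R$,
\[
\big\|1_{|X_{k\ell}|\ge R}\,\EW_y[Z^+-Z^-\mid\cG]\big\|_2\le C_k\mathsf e,\qquad\text{where }n^{3d\gamma}T\eta^{d-2}\mathsf e^2\to0 .
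\]
Then the total variation distance between the two laws of the data tends to zero.
\end{lemma}
\begin{proof}
Fix $k_0\ge6/\gamma$ and cut time into blocks as follows. A block ends at the first subsequent multiple of $\ell$ at which the mean of the last $t_0/\Delta$ observations has norm above $2R$. It ends after time $k_0\ell$ at the latest. We reveal $X$ at time $0$ and at the end of each block, and we let the last block run to its end.

Under the stationary law, and under $\mathbf P_y$, that mean is within $R$ of $X$ except with negligible probability. By \eqref{eq:heat}, the probability that $|X|\le3R$ at $k_0$ given consecutive multiples of $\ell$ is $O(n^{-\gamma k_0})$. So all blocks end outside $B(0,R)$ with probability $1-O(n^{-5})$.

We modify the two models. Start both from the invariant law of the model $+$, conditioned on $|X_0|\ge R$. Call a block \emph{active} if it starts at a point $y$ with $R\le|y|\le n^\gamma\sqrt\ell$. Use the drift $\mathsf b^\pm$ in active blocks and $b_*$ in the others. The change of initial law costs $o(1)$ in total variation. The change of drift costs $O(n^{-5})$ by coupling. Indeed, an active block leaves $B(0,1)$ with negligible probability, and a block starting beyond $n^\gamma\sqrt\ell$ meets $[-\eta,\eta]^d$ with negligible probability. The expected number of active blocks in the modified model $+$ is therefore at most $C(T/\ell)(n^\gamma\sqrt\ell)^d+o(1)$.

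Only active blocks contribute to the chain rule for the Kullback--Leibler divergence. The block length is a stopping time of the observations. On the event that it equals $k\ell$, the densities of the block are therefore $\bar Z^\pm=\EW_y[Z^\pm\mid\cG]$. The divergence of the block is at most
\[
\sum_{k\le k_0}\EW_y\big[(\bar Z^+-\bar Z^-)^2/\bar Z^-;\ \text{the length is }k\ell\big].
\]
The variables $\bar Z^\pm$ and $1/\bar Z^\pm$ have bounded moments of all orders. Also $\|\bar Z^--1\|_p\le C_p\sqrt\ell$, so $\bar Z^-<\frac12$ has negligible probability. The sum is thus $O(\mathsf e^2+n^{-2})$, and the total divergence tends to zero.
\end{proof}

We record two facts for the applications. First, in the setting of the lemma, the path meets $[-\eta,\eta]^d$ within time $3t_0$ of an end of $[0,k\ell]$ with negligible probability. We may therefore switch $\mathsf b^\pm$ off outside $[s_0,s_1]$. Here $s_0,s_1$ are not observation times, and $s_0$ and $k\ell-s_1$ lie in $[2t_0,3t_0]$.

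Second, given $\cG$, the coordinates of $X$ are independent Gaussian processes. Their Cameron--Martin norm is $\mathcal I(\psi)^{1/2}$, defined below, on paths $\psi$ vanishing at both ends. For a linear functional $U$ of one coordinate, it follows that
\begin{equation}\label{eq:CR}
\Var(U\mid\cG)\ge\frac{U(\psi)^2}{\mathcal I(\psi)},\qquad\mathcal I(\psi)=\int\dot\psi^2+\tau^{-2}\sum_i\psi(i\Delta)^2 .
\end{equation}
A trapezoid of height one, with ramps of length $t_0$ and plateau of length $O(t_0)$, has $\mathcal I(\psi)\le C\eps^{-2}$.

\subsection{The noise term}
Take $\eta=(\eps\vee\sqrt\Delta)^{\alpha_1/(2\alpha_d)}$, $h=\eps/\sqrt{C'\log n}$ and
\[
g(y)=ch^{\alpha_1}\varphi(y/\eta)\cos(y_1/h),\qquad\mathsf b^\pm=\pm\nabla g .
\]
The two densities at $0$ differ by order $h^{\alpha_1}$. When both ends of the path lie outside $B(0,R)$, It\^o's formula gives
\[
Z^\pm=\exp\int\big(\mp\sL g-\tfrac12|\nabla g|^2\big)(X_s)\dd s .
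\]
The integrand is bounded. Expand the exponential up to a fixed order $m$ such that $\ell^m\le n^{-2}$. Only terms odd in $g$ survive in $Z^+-Z^-$. They are time integrals of products $\prod_la_l(X_{t_l}/\eta)e^{\ii k_lX^1_{t_l}/h}$ of at most $m$ factors. The $a_l$ are bounded in $C_c^\infty$, and the integers $k_l$ have an odd sum.

Write each $a_l(\cdot/\eta)$ as a Fourier integral. Frequencies above $(h\eta)^{-1/2}$ are negligible. Group the times $t_l$ into clusters by cutting at the gaps longer than $t_0$. In some cluster the sum of the $k_l$ is odd, so its total frequency in the first coordinate has modulus at least $1/(2h)$. Apply \eqref{eq:CR} to a trapezoid equal to one on this cluster and zero on the others. The phase has conditional variance at least $c_m\eps^2/h^2$. The conditional mean of the product is therefore $O(n^{-2})$ if $C'$ is large. Lemma~\ref{lem:block} applies with $\mathsf e=n^{-2}$ and gives $\cR_n\gtrsim h^{2\alpha_1}$.\qed

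\section{Proof of Theorem~\ref{th:shear}}

\subsection{Parameters and drifts}
By Theorem~\ref{th:low} we may assume $w_n\gg\rho_n$. Take $\eta=n^{-\gamma'}\bar\eta$, with $\gamma'>0$ arbitrarily small, so that $\eta^{2\alpha}\gg\rho_n$. Put
\[
h=\eta^{1+\zeta}\vee\sqrt\Delta,\qquad\delta=c\,\eta^{\alpha/2+1}/h,\qquad\mathsf e_0=\delta^2h^3\eta\,\eps^{-4}.
\]
By \eqref{eq:w}, $T\eta^{d-2}\mathsf e_0^2=c^4T\eta^{2\alpha+d+4}h^2\eps^{-8}\ll1$. Since $T\eta^{2\alpha+d-2}\ge1$, we get $h\eta^3\ll\eps^4$. Together with $\eps\le\eta$ and the definition of $\zeta$, this gives
\begin{equation}\label{eq:par}
\sqrt\Delta\le h\ll\eps,\quad h\eta\le\eps^2=\tau\sqrt\Delta,\quad\delta\le ch^\beta,\quad\delta\le(h/\eta)^6 .
\end{equation}
Call a variable \emph{small} if its $L^2$ norm on $\{|X_{k\ell}|\ge R\}$ is $O(n^{C\gamma}\mathsf e_0)$. By Lemma~\ref{lem:block} with $\gamma$ small, it suffices to find two drifts for which $\EW_y[Z^+-Z^-\mid\cG]$ is small and the densities at $0$ differ by order $\eta^\alpha$.

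Fix finitely many \emph{waves} $(q_j,e_j)$. The vectors $\pm q_j$ are distinct and non-zero, and $e_j$ is a unit vector orthogonal to $q_j$. Let $a_j$ be real amplitudes supported in $[-\eta,\eta]^d$, with $\partial^\nu a_j=O(\eta^{-|\nu|})$ for all $\nu$. Define
\begin{gather*}
B=\delta\sum_j|q_j|^{-1}\big(e_j(q_j\cdot\nabla)-q_j(e_j\cdot\nabla)\big)\big[a_j\cos(q_j\cdot y/h)\big],\\
\Gamma=2\delta^2h^2\sum_j|q_j|^{-2}a_j^2\,e_j\otimes e_j,\qquad\mathbf A=-\tfrac12\nabla\cdot\Gamma,\qquad g=\nabla\cdot\mathbf A,\qquad\mathsf b=\frac{B+\frac12\nabla g}{1+g}.
\end{gather*}
We have $\nabla\cdot B=0$ and $\int g=0$, and $\mu_*$ is constant on the cube. So $b_*+\mathsf b$ has invariant density $\mu_*(1+g)$. Moreover $\partial^\nu g=O(c^2\eta^{\alpha-|\nu|})$ and $\partial^\nu\mathsf b=O(ch^{\beta-1-|\nu|})$. Hence $b_*+\mathsf b\in\Sigma$.

By \eqref{eq:par}, $(\eta\delta/h)^3\le\mathsf e_0$. Also $|B|\lesssim\delta/h$ and $|g|+\eta|\nabla g|\lesssim(\eta\delta/h)^2$. With iterated integrals over $[s_0,s_1]$, the It\^o isometry gives
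\begin{equation}\label{eq:Z}
Z=1+I_1(B)+I_1(\tfrac12\nabla g)+I_2(B,B)+\text{small}.
\end{equation}

\subsection{Conditional expectations}
Let $l_i(x)=\exp(-|Y_i-x|^2/2\tau^2)$. Let $\Pi_{s,t}$ be the heat semigroup from $s$ to $t$, with multiplication by $l_i$ inserted at each time $i\Delta\in(s,t)$. Put
\[
F_s=\Pi_{0,s}(y,\cdot),\qquad G_s=\Pi_{s,k\ell}(\cdot,X_{k\ell})/\Pi_{0,k\ell}(y,X_{k\ell}).
\]
We write $F_i,G_i,\Pi_{ij}$ at observation times, and $\langle\cdot,\cdot\rangle$ for the bilinear Lebesgue pairing. For differential operators $\mathcal A,\mathcal A'$ and times $s\le t$ that are not observation times,
\[
\langle\mathcal AF_s,\Pi_{s,t}\mathcal A'G_t\rangle=\EW_y\Big[\frac{\mathcal AF_s}{F_s}(X_s)\,\frac{\mathcal A'G_t}{G_t}(X_t)\Bigm|\cG\Big].
\]
At an observation time, our brackets will contain a factor $\partial^\nu l_i$. The formula then holds with the extra factor $(\partial^\nu l_i/l_i)(X_{i\Delta})=\tau^{-|\nu|}\mathrm{He}_\nu(\xi_i)$, where $\mathrm{He}_\nu$ is a Hermite polynomial. We use three rules.

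\textbf{(R1) Each derivative of $F$ or $G$ costs $C\eps^{-1}$ in every $L^p$.} Both are Gaussian functions. The variables $\nabla\log F_s(X_s)$ and $\nabla\log G_s(X_s)$ are centred Gaussian, with covariances $-\nabla^2\log F_s$ and $-\nabla^2\log G_s$. The first covariance is the precision of $X_s$ given the past data. The second is the Fisher information on $X_s$ in the future data. Each is at most the energy $\mathcal I$ of a single ramp of length $t_0$, which is $O(\eps^{-2})$.

\textbf{(R2) Oscillating terms are negligible.} By \eqref{eq:CR}, the conditional variance of $X_s$ is at least $c\eps^2\gg h^2$. Repeated integration by parts shows that a one-time bracket whose coefficients carry a factor $e^{\ii q\cdot x/h}$, $q\ne0$, is negligible. The same holds for a two-time bracket with such a factor at time $t$, provided $t-s\ge n^\gamma h^2$. For this, condition also on $X_s$. A triangle vanishing at $s$ in \eqref{eq:CR} shows that the variance of $X_t$ is still at least $c\min(t-s,\eps^2)$.

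\textbf{(R3) Hermite sums add in square.} Suppose that, given $X$, each $U_i$ is a polynomial of bounded degree in the noise variables that does not involve $\xi_i$. Then for $\nu\ne0$,
\[
\Big\|\sum_i\mathrm{He}_\nu(\xi_i)U_i\Big\|_2^2\le C\sum_i\|U_i\|_2^2 .
\]
Indeed, expand in products of Hermite polynomials; each basis element arises from a bounded number of indices $i$. The same proof applies to $\sum_{i<j}\mathrm{He}_\nu(\xi_i)\mathrm{He}_{\nu'}(\xi_j)U_{ij}$ when $U_{ij}$ involves neither $\xi_i$ nor $\xi_j$. Our sums have this form, because $\nabla\log F_i$ is affine in the earlier observations and $\nabla\log G_j$ is affine in the later ones.

Put $\cB=B\cdot\nabla$, an antisymmetric operator. Duhamel's formula gives
\[
\EW_y[I_1(\phi)\mid\cG]=\int\langle F_s,\phi\cdot\nabla G_s\rangle\dd s,\qquad\EW_y[I_2(B,B)\mid\cG]=-\iint_{s<t}\langle\cB F_s,\Pi_{s,t}\cB G_t\rangle\dd s\dd t .
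\]
By (R2), the contribution of $I_1(B)$ is negligible.

\subsection{The corrector}
Write $\cB=\sum_qe^{\ii q\cdot y/h}\cB_q$, where $q$ runs over the $\pm q_j$. We look for $\cC=\sum_qe^{\ii q\cdot y/h}\cC_q$ with $[\sL,\cC]=-\cB$. This equation reads
\[
\cC_q=2h^2|q|^{-2}\big(\cB_q+\ii h^{-1}(q\cdot\nabla)\circ\cC_q+[\sL,\cC_q]\big).
\]
Iteration gives a series $\cC_q=\delta\sum_{m\ge1}h^m\cC_{q,m}$. The operator $\cC_{q,m}$ is linear in the amplitude. It contains $m$ derivatives in total, and at least one acts on the argument. By (R1), the $m$-th term costs $\delta(h/\eps)^m$. We truncate the series at a fixed order so high that the residual is small in all formulas below.

Between observations, $\frac{\mathrm d}{\mathrm dt}\Pi_{s,t}\cC G_t=-\Pi_{s,t}\cB G_t$. At time $j\Delta$ this function jumps by $-\Pi_{s,j\Delta}[\cC,l_j]G_j$. Hence
\[
\int_s^{s_1}\Pi_{s,t}\cB G_t\dd t=\cC G_s-\sum_{s<j\Delta<s_1}\Pi_{s,j\Delta}[\cC,l_j]G_j-\Pi_{s,s_1}\cC G_{s_1}.
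\]
The mirror identity holds for $F$. Boundary terms at $s_0$ and $s_1$ are negligible, since the path is then outside the cube except with negligible probability. Apply the two identities in both orders and average. Up to a small term,
\begin{align}
\EW_y[I_2(B,B)\mid\cG]={}&-\frac12\int\big(\langle\cB F_s,\cC G_s\rangle+\langle\cC F_s,\cB G_s\rangle\big)\dd s\label{eq:T1}\\
&+\frac12\sum_j\big(\langle\cC F_j,[\cC,l_j]G_j\rangle+\langle[\cC,l_j]F_j,\cC G_j\rangle\big)\label{eq:T2}\\
&-\sum_{i<j}\langle[\cC,l_i]F_i,\Pi_{ij}[\cC,l_j]G_j\rangle .\label{eq:T3}
\end{align}
In a commutator, at least one derivative falls on $l_j$. Since $\eps\le\tau$, its $m$-th term costs $\delta(h/\tau)(h/\eps)^{m-1}$.

\emph{The term \eqref{eq:T3}.} By (R2), we may keep only the pairs with $(j-i)\Delta\le n^\gamma h^2$. There are $O(n^\gamma\ell h^2/\Delta^2)$ of them. By (R3), the norm is $O(n^{C\gamma}(\eta h/\Delta)\delta^2h^2/\tau^2)$, so this term is small.

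\emph{The term \eqref{eq:T2}.} By (R3), the part of orders $(m,m')$ has norm at most
\[
C\sqrt{\ell/\Delta}\;\delta^2(h/\tau)(h/\eps)^{m+m'-1}.
\]
It is small if $m+m'\ge3$. For $m=m'=1$ we have $\cC_{\pm q_j,1}=\pm\ii|q_j|^{-1}a_je_j\cdot\nabla$, and by (R2) only opposite frequencies matter. We obtain
\[
\frac12\sum_j\int\nabla l_j\cdot\Gamma\nabla(F_jG_j)=\sum_j\langle F_j,(\mathbf A\cdot\nabla l_j)G_j\rangle-\frac12\sum_j\langle F_j,(\Gamma:\nabla^2l_j)G_j\rangle .
\]
The last sum has norm $O(\sqrt{\ell/\Delta}\,\delta^2h^2/\tau^2)$, and it is small because $\sqrt\Delta\le h$. For the first sum, differentiate $\langle F_s,\mathbf A\cdot\nabla G_s\rangle$ in $s$ and collect the jumps. Up to boundary terms, the sum equals $\int\langle F_s,[\sL,\mathbf A\cdot\nabla]G_s\rangle\dd s$. Finally,
\[
[\sL,\mathbf A\cdot\nabla]=\nabla\cdot(\operatorname{sym}\nabla\mathbf A)\nabla-\tfrac12\nabla g\cdot\nabla .
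\]
The last operator cancels the contribution of $I_1(\frac12\nabla g)$ in \eqref{eq:Z}. This cancellation is what hides the change of density.

\emph{The term \eqref{eq:T1}.} By (R2), it may be replaced by $\int\langle F_s,\cK G_s\rangle\dd s$, where
\[
\cK=-\tfrac12\sum_q\big(\cB_{-q}^{\mathsf T}\cC_q+\cC_{-q}^{\mathsf T}\cB_q\big).
\]
This operator is real and symmetric, and it annihilates constants. Changing $q$ to $-q$ in $\cB_q$ and $\cC_q$ amounts to changing $h$ to $-h$, with the amplitudes held fixed. So only even powers of $h$ occur:
\[
\cK=\delta^2(\cK_0+h^2\cK_2+h^4\cK_4+\cdots),
\]
where $\cK_m$ contains $m+2$ derivatives in total. The terms with $m\ge4$ contribute $O(\ell\delta^2h^4\eps^{-6})$, which is small because $h\eta\le\eps^2$.

The top-order symbols are found by treating the amplitudes as constants. At frequency $p$, the symbol of $\cC_q$ is then that of $\cB_q$ divided by $|q|^2/(2h^2)+q\cdot p/h$. The symbol of $\cK$ is therefore
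\begin{equation}\label{eq:symbol}
-\delta^2\sum_ja_j^2(e_j\cdot p)^2\big(1+4h^2|q_j|^{-4}(q_j\cdot p)^2+\cdots\big).
\end{equation}
In particular $\cK_0=\nabla\cdot(\sum_ja_j^2e_j\otimes e_j)\nabla$. Put $\cK_2'=\cK_2+(\delta h)^{-2}\nabla\cdot(\operatorname{sym}\nabla\mathbf A)\nabla$. We have proved
\begin{equation}\label{eq:eff}
\EW_y[Z\mid\cG]=1+\delta^2\int\langle F_s,(\cK_0+h^2\cK_2')G_s\rangle\dd s+\text{small}.
\end{equation}
The objects $\cK_0$, $\cK_2'$ and $g$ are all sums over the waves.

\subsection{Choice of the two hypotheses}
Let $\mathbf u_1,\mathbf u_2$ be the first two coordinate vectors, and let $a(y)=(y_1/\eta)\varphi(2y/\eta)$. The first four waves are
\[
(\mathbf u_1,\mathbf u_2),\quad(2\mathbf u_1,\mathbf u_2),\quad(\mathbf u_2,\mathbf u_1),\quad(2\mathbf u_2,\mathbf u_1).
\]
Their amplitudes are $(a,0,0,a)$ under the hypothesis $+$ and $(0,a,a,0)$ under the hypothesis $-$.

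By \eqref{eq:symbol}, these waves give the same $\cK_0$ under both hypotheses. They also give the same fourth-order symbol $-5a^2p_1^2p_2^2$ for $\cK_2'$. The difference of their operators $\cK_2'$ is thus real, symmetric and of order at most three. Such an operator has order at most two. It also annihilates constants. By scaling, it equals $\eta^{-2}\nabla\cdot\mathsf D(y/\eta)\nabla$, for a fixed smooth symmetric matrix field $\mathsf D$ supported in $[-\frac12,\frac12]^d$.

Add waves $j\ge5$, with $|q_j|=j$, such that their matrices $e_j\otimes e_j$ form a basis of the symmetric matrices. Write $\mathsf D=\sum_{j\ge5}\mathsf D_j\,e_j\otimes e_j$ and take
\[
a_j^\pm(y)=\varphi(y/\eta)\big(1\mp\tfrac12(h/\eta)^2\mathsf D_j(y/\eta)\big)^{1/2}.
\]
The difference of their operators $\cK_0$ cancels $(h/\eta)^2\nabla\cdot\mathsf D(y/\eta)\nabla$ exactly. The difference of their operators $\cK_2'$ contributes $O(\ell\delta^2h^4\eta^{-2}\eps^{-4})$ to \eqref{eq:eff}, which is small. Hence $\EW_y[Z^+-Z^-\mid\cG]$ is small.

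On the other hand, $g=-\delta^2h^2\sum_j|q_j|^{-2}(e_j\cdot\nabla)^2a_j^2$. Therefore
\[
g^+(0)-g^-(0)=\tfrac34\delta^2h^2(\partial_1^2-\partial_2^2)(a^2)(0)+O(\delta^2h^4\eta^{-4})=\big(\tfrac32+o(1)\big)c^2\eta^\alpha .
\]
This gives $\cR_n\gtrsim\eta^{2\alpha}=n^{-2\alpha\gamma'}w_n$.\qed

\section{Proof of Theorem~\ref{th:third}}

The lower bound follows from Theorems~\ref{th:low} and~\ref{th:shear}. For the upper bound, take $r^2=\eta^{2\alpha}=n^{\gamma'}(\rho_n+w_n)$ with $\gamma'>0$ arbitrarily small. For $\gamma$ much smaller, put
\[
h=\eta^{1+\zeta},\qquad Q=n^\gamma/\eta,\qquad t\asymp n^{-3\gamma}\eta^2\ \text{ with }t\in\Delta\mathbb N .
\]
Then $\eps\ll\eta$, $\Delta\le\eta^3\le h^2\le t$ and $h^{2\beta+2}\eta^{-2}=r\ge\eta^{2\beta+1}$.

Let $M$ be a large integer. In this appendix the finitely many weights $d_k$ are defined by
\[
\sum_kd_kk^\nu=\Big(\sum_{k=1}^M(-1)^{k+1}\binom Mkk^\nu\Big)^M,\qquad\nu\in\mathbb C .
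\]
This function equals $1$ at $\nu=0$ and has zeros of multiplicity at least $M$ at $1,\dots,M-1$. The \emph{base statistic} is $\sum_kd_kf_{\mathbf e}(Y_0,Y_k,\dots)$, where $\mathbf e$ is uniform on the first $t/\Delta$ indices. We shall subtract finitely many corrections from it, and average the real part over time shifts.

\subsection{The quadratic kernel}
Consider $e^{\ii\omega\cdot(X_0+\int\chi\,\mathrm dX)}$ and put $\Theta=1-\chi$. For divergence-free $\phi_1,\phi_2$, formula \eqref{eq:fourier} gives
\begin{equation}\label{eq:L2}
\Lambda_2(1,\phi_1,\phi_2)=(2\pi)^d\iint\hat f(\omega)\,\big(\omega\cdot\hat\phi_1(q)\big)\big(\omega\cdot\hat\phi_2(-\omega-q)\big)\,\mathcal N\dd q\dd\omega .
\end{equation}
Here, with $E=|q|^2/2$, $\sz=\omega\cdot q$ and $\sx=|\omega|^2/2$, the \emph{kernel} is
\[
\mathcal N=\iint_{0<s<s'}\Theta(s)\chi(s')\,e^{-\int_s^{s'}(E+\sz\Theta)}\,\mathsf W(s')\dd s\dd s',\qquad\mathsf W(s')=e^{-\sx\int_0^{s'}\Theta^2-\sx\int_{s'}^\infty\chi^2}.
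\]
Kernels of other statistics are defined by linearity. We only consider $|q|\ge Q/4$. There, $|\sz|/E$, $(\sx/E)^{1/2}$ and $(\sx t)^{1/2}$ are all $O(n^{-\gamma})$.

A \emph{profile of order $M'$} is a compactly supported $C^2$ function $\psi$ on $[0,\infty)$, independent of $n$, with two properties. First, $\psi(0)=0$. Second, $\nu\mapsto\int u^\nu\psi(u)\dd u$ has zeros of multiplicity at least $M'$ at $0,\dots,M'$. Put
\[
\langle\psi\rangle_l(E)=\int_0^\infty e^{-Eu}u^l\,t\psi(u/t)\dd u=O(E^{-l-2}),\qquad\mathsf H_l\psi(u)=\int_0^1v^l\psi(uv)\dd v .
\]
For $l\le M'$, the operator $\mathsf H_l$ preserves compact support and divides $\int u^\nu\psi$ by $l-\nu$. So $\mathsf H_l$ and multiplication by $u$ preserve profiles, lowering the order by at most one. We have
\begin{equation}\label{eq:hardy}
\partial_E\langle\psi\rangle_l=-\langle\psi\rangle_{l+1},\qquad E^{-1}\langle\psi\rangle_l=\langle\mathsf H_l\psi\rangle_{l+1},\qquad\langle\psi\rangle_{l+1}=t\langle u\psi\rangle_l .
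\end{equation}
Call $\sz^l(\sx t)^m\langle\psi\rangle_l$ a \emph{monomial of weight $l+2m$}. It is $O(n^{-\gamma(l+2m)})$. Fix $N\ge2/\gamma$.

Let $\mathcal N_0$ be the kernel of the base statistic when each discrete average is replaced by the continuous average over $[0,kt]$. Then $\Theta(s)=s/(kt)$ on that interval. Expand in $\sz$ and $\sx$. Up to $O(n^{-2})$, the kernel $\mathcal N_0$ is a sum of monomials of weight below $N$, with
\[
\psi(u)=\sum_kd_kk^{m+1}\psi_{lm}(u/k).
\]
Here $\psi_{lm}$ is a polynomial on $[0,1]$ with a triple zero at $1$, extended by zero. By the choice of $d_k$, these functions are profiles of order at least $M-N-3$.

\subsection{The corrections}
Let $P=\lceil\eta^2/\Delta\rceil$. Let $\mathbf e^-$ and $\mathbf e^+$ be uniform on the indices in $[0,P)$ and $[5P,6P)$, and let $\mathbf 1_i$ be the unit mass at $i$. For $2P\le i<3P$ and $1\le j\le P$, put
\[
\bw=\vartheta_1\mathbf e^-+(\vartheta-\vartheta_1)\mathbf 1_i+(\vartheta_2-\vartheta)\mathbf 1_{i+j}+(1-\vartheta_2)\mathbf e^+ .
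\]
Between the two blocks, $\Theta$ takes the values $\vartheta_1,\vartheta,\vartheta_2$ in turn. The middle value lasts for a time $u=j\Delta$. Define
\[
\mathcal U_\omega(\vartheta,j)=-\frac1P\sum_{2P\le i<3P}\frac{\partial_{\vartheta_1}\partial_{\vartheta_2}\mathcal E_\omega(\bw)}{\mathsf W((i+j)\Delta)}\bigg|_{\vartheta_1=\vartheta_2=\vartheta}.
\]

We compute its kernel for bounded complex parameters. Put $D(v)=E+\sz v$ and $\tilde D(v)=D(v)+\sx(2v-1)$. The inner integral in $\mathcal N$, as a function $I(s')$, solves $\dot I=\Theta-D(\Theta)I$. At time $i\Delta$ it equals $\vartheta_1/D(\vartheta_1)$ up to a negligible error, since $E\eta^2\gg1$. Also $\dot{\mathsf W}=-\sx(2\Theta-1)\mathsf W$. Integrate $I\chi\mathsf W$ over the successive intervals. The terms containing $e^{-D(\vartheta)u}$ add up to
\[
\Big(\frac{\vartheta_1}{D(\vartheta_1)}-\frac\vartheta{D(\vartheta)}\Big)\Big(\frac{1-\vartheta_2}{\tilde D(\vartheta_2)}-\frac{1-\vartheta}{\tilde D(\vartheta)}\Big)\mathsf W((i+j)\Delta)\,e^{-D(\vartheta)u}.
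\]
The other terms are negligible, or bounded multiples of $e^{c'\sx u}$ with $c'$ bounded. So the kernel of $\mathcal U_\omega$ is
\begin{equation}\label{eq:U}
\frac{E(E+\sz+\sx)}{D(\vartheta)^2\tilde D(\vartheta)^2}\,e^{-D(\vartheta)u},
\end{equation}
plus a negligible term, plus a function of $u$ whose $\nu$-th derivative is $O(\eta^{-2\nu})$ for each $\nu$.

Let $\psi$ be a profile of order $M'$. Let $\pi$ be the second distributional derivative of $t\psi(u/t)1_{u>0}$. It is a measure on $[0,Ct]$ of total variation $O(1)$. Its moments up to order $M'$ vanish, and its Laplace transform is $E^2\langle\psi\rangle_0$.

We move $\pi$ to the grid. Replace each point mass at $u$ by weights of order $\Delta/h^2$ on the grid points of $[u+h^2,u+Ch^2]$, chosen to be exact on polynomials of degree $M'$. Such weights are obtained by averaging Lagrange formulas, with nodes spaced by $\lceil h^2/\Delta\rceil\Delta$, over all offsets. The resulting weights $\pi_j$ have the same vanishing moments as $\pi$. For $\operatorname{Re}D\ge0$ they satisfy
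\begin{equation}\label{eq:pi}
\sum_j|\pi_j|\le C,\quad\sum_j\pi_j^2\le\frac{C\Delta}{h^2},\quad\Big|\sum_j\pi_je^{-Dj\Delta}-D^2\langle\psi\rangle_0(D)\Big|\le C\min(1,|Dh^2|^{M'}).
\end{equation}
A \emph{correction} is a statistic
\[
\int\hat f(\omega)\,(\sx t)^m\sum_j\pi_j\,\partial_\vartheta^l\,\mathcal U_\omega(0,j)\dd\omega .
\]
Take $M'$ large, and use \eqref{eq:U}, \eqref{eq:pi} and Cauchy's formula in $\vartheta$. The kernel of the correction is
\begin{equation}\label{eq:corr}
(\sx t)^mE(E+\sz+\sx)\;\partial_\vartheta^l\Big[\frac{\langle\psi\rangle_0(E+\sz\vartheta)}{\tilde D(\vartheta)^2}\Big]_{\vartheta=0}+O(\mathsf r),\qquad\mathsf r=E^{-2}\min\big(1,(Eh^2)^{\beta+2}\big)+n^{-2}.
\end{equation}

Expand the main term of \eqref{eq:corr} in $\sz$ and $\sx$. By \eqref{eq:hardy}, it equals $\sz^l(\sx t)^mE^2\partial_E^l(E^{-2}\langle\psi\rangle_0)$, plus monomials of weight greater than $l+2m$, plus $O(n^{-2})$. Given a profile $\psi_0$, choose
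\[
\psi=(-1)^l(1-l\mathsf H_l)(1-l\mathsf H_{l+1})\psi_0 .
\]
The operators $\mathsf H_l$ commute and satisfy $\mathsf H_0(1-l\mathsf H_l)=\mathsf H_l$ and $\mathsf H_1(1-l\mathsf H_{l+1})=\mathsf H_{l+1}$. It follows that $E^2\partial_E^l(E^{-2}\langle\psi\rangle_0)=\langle\psi_0\rangle_l$.

So any monomial can be removed by one correction, at the price of monomials of higher weight. We remove the monomials in order of increasing weight, up to weight $N$. The number of steps and the loss in the order of the profiles depend only on $N$. For $M$ large, we obtain finitely many corrections whose kernels sum to $\mathcal N_0+O(\mathsf r)$. Let $\mathcal F$ be the base statistic minus these corrections.

\subsection{Bias}
The variable $\Xi=\E[\mathcal F\mid X]-f(X_0)$ is a local functional of window $\eta^2$ and size $1$. Proposition~\ref{prop:mean} with $m_0\ge\alpha$ gives $\E\,\Xi=\Lambda^\le+\Lambda^\sharp+O(r)$.

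\emph{The term $\Lambda^\le$.} As in \eqref{eq:coef}, the base statistic minus $f(X_0)$ contributes $O(n^{C_1}(Q^2t)^M)$. Consider now a correction. The integral \eqref{eq:fourier} is an entry of a product of matrix exponentials, one for each interval on which $\chi$ is constant. Their generators $\mathsf A(\Theta)$ are bidiagonal, with entries $O(Q^2)$. The product depends on the lag $u$ only through a factor $e^{u\mathsf A(\vartheta)}e^{-u\mathsf A(\vartheta_2)}$. For real weights, the other factors and their first $N+2$ derivatives in the parameters are bounded by a power of $n$. The vanishing moments of $(\pi_j)$ therefore give $O(n^{C_2}(Q^2t)^{M'})$, where $C_2$ does not depend on $M$. Since $Q^2t\asymp n^{-\gamma}$, we get $\Lambda^\le=O(r)$ for $M$ large.

\emph{The term $\Lambda^\sharp$.} We make four replacements. By \eqref{eq:multi} and its proof, each costs $O(n^{C\gamma}\eta^{2\beta+1})$.
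\begin{enumerate}
\item Replace $\mu^{\rm lo}(y)$ by $\mu^{\rm lo}(0)$. The difference is $O(|y|)$, and $\int|y|\mathsf g_3(y)\dd y=O(\eta)$.
\item Replace the discrete averages of the base statistic by continuous ones. The difference has size $\Delta/(\eta\sqrt t)\le n^{C\gamma}\eta$.
\item Replace $b',b''$ by their divergence-free parts. To justify this, note that $\mu^b\in C^{\beta+1}$, because $\|\mu^b-\mathsf S_{Q'}\mu^b\|_\infty\le C(Q')^{-\alpha}$ for all $Q'\ge1$. The stationary equation gives $\nabla\cdot b=(\sL\mu^b-b\cdot\nabla\mu^b)/\mu^b$. So $\nabla\cdot b^\circ\in C^{\beta-1}$, and the gradient parts of $b',b''$ are $O(Q^{-\beta})$.
\item Write each divergence-free part as $\nabla\cdot\Psi$, with $\Psi$ antisymmetric. Its Littlewood--Paley block at frequency $2^l$ is $O(2^{-l\beta})$. Replace the field by $\phi=\nabla\cdot(\varpi(\cdot/n^\gamma\eta)\Psi)$, where $\hat\varpi\in C_c^\infty$ and $\varpi-1$ vanishes to a high order at $0$. The error is an arbitrarily high power of $n^{-\gamma}$.
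\end{enumerate}
The new fields are divergence-free, and their spectra lie in $\{|q|\ge Q/4\}$. Their blocks have $L^2$ norm $O(2^{l(1-\beta)}(n^\gamma\eta)^{d/2})$. The total kernel is $O(\mathsf r)$. By \eqref{eq:L2} and the Cauchy--Schwarz inequality in $q$,
\[
|\Lambda^\sharp|\le Cn^{C\gamma}\Big(r+\eta^{-2}\sum_l2^{-l(2\beta+2)}\min\big(1,(2^lh)^{2\beta+4}\big)\Big)\le Cn^{C\gamma}\big(r+h^{2\beta+2}\eta^{-2}\big).
\]
Hence the bias is $O(n^{C\gamma}r)$.

\subsection{Variance}
The base statistic has size $1$, because $\tau^2\Delta/t\le\eta^2$. For a correction, let $\bar Y^\pm$ be the two block averages. At $\vartheta_1=\vartheta_2=\vartheta$, the derivative $\partial_{\vartheta_1}\partial_{\vartheta_2}\mathcal E_\omega(\bw)$ equals
\[
\mathcal E_\omega(\bw)\Big(\ii\omega\cdot(\bar Y^--Y_i)+\frac{\tau^2|\omega|^2\vartheta}P\Big)\Big(\ii\omega\cdot(Y_{i+j}-\bar Y^+)-\frac{\tau^2|\omega|^2(1-\vartheta)}P\Big).
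\]
The first factor depends only on $\bar Y^\pm$. The noise variables $\xi_i,\xi_{i+j}$ are independent of $X$ and $\bar Y^\pm$. Expand in these variables, sum over $i$ and $j$, and use orthogonality and \eqref{eq:pi}. The parts of degree $0$, $1$ and $2$ have $L^2$ norms of order at most
\[
1,\qquad\frac\tau{\eta\sqrt P}\le1,\qquad\frac{\tau^2}{\eta^2}\Big(\frac\Delta{Ph^2}\Big)^{1/2}\le\frac{\eps^4}{h\eta^3}.
\]
After removing $e^{\ii\omega\cdot X_0}$, the same bounds hold for derivatives in $\vartheta$ and $\eta\omega$. Integration by parts in $\omega$ then shows that $\mathcal F$ is a local functional of window $\eta^2$ and size $1+\eps^4/(h\eta^3)$. By Lemma~\ref{lem:var}, the variance of the estimator is at most
\[
C\Big(1+\frac{\eps^8}{h^2\eta^6}\Big)\frac{\log n}{T\eta^{d-2}}\le Cr^2 .
\]
The last inequality uses $r^2\gg v_n$, $\eta\gg\bar\eta$ and \eqref{eq:w}. The risk is thus $O(n^{C\gamma}r^2)$. Since $\gamma$ and $\gamma'$ are arbitrarily small, the theorem follows.\qed

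\end{document}
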